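\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}

\begin{document}

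\title[Correlation sequences and integer points on varieties]{Multiple correlation sequences on nilsystems and integer points on varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the multiple correlation sequences of nilsystems up to uniform approximation. They have the same closed linear span as the sums $\sum_\gamma F(\alpha^n\gamma)$, where $F$ is a compactly supported continuous function on a nilpotent Lie group and $\gamma$ runs over the lattice points of an algebraic variety. For every $\ell$ we then characterize the translations of connected groups that satisfy the vanishing conjecture of Frantzikinakis and Kuca up to length $\ell$. We deduce that for nilsystems with algebraic frequencies the conjecture is true for $\ell=2$, whatever the step, and false for every $\ell\geq3$. It is true for almost every ergodic translation when $\ell=2$, and also when $\ell=3$ and the group is connected. This answers the two questions left open by Shalom's counterexample.
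\end{abstract}

\subjclass[2020]{Primary 37A17, 11B30; Secondary 11J87, 37A44.}
\keywords{multiple correlation sequences, nilsystems, Frantzikinakis--Kuca conjecture, subspace theorem.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiple correlation sequences have been at the centre of ergodic Ramsey theory since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu}. Their averages are well understood. Their individual values are much harder to describe, even on the algebraic systems that govern the averages. These values are the subject of this paper.

\begin{definition}[Multiple correlation sequence]
A \emph{pattern of length $\ell$} is a tuple of distinct integers $0=k_0,k_1,\dots,k_\ell$. Given an invertible measure-preserving system $(X,\mu,T)$ and $f_0,\dots,f_\ell\in L^\infty(\mu)$, the associated \emph{$\ell$-fold correlation sequence} is
\begin{equation}\label{eq:corr}
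a(n)=\int_X\prod_{i=0}^{\ell}f_i(T^{k_in}x)\,d\mu(x),\qquad n\in\N.
\end{equation}
\end{definition}

\begin{definition}[Nilsystem and nilsequence]
An $s$-step \emph{nilsystem} is a translation $R_\alpha\colon x\mapsto\alpha x$ on $G/\Gamma$ with the Haar measure, where $G$ is an $s$-step nilpotent Lie group and $\Gamma$ is a cocompact lattice. An $s$-step \emph{nilsequence} is a uniform limit of sequences $F(\alpha^nx)$ with $F$ continuous. A real number $\lambda$ is a \emph{frequency} of the system if $e(\lambda):=e^{2\pi i\lambda}$ is an eigenvalue.
\end{definition}

Host and Kra \cite{HK05} and Ziegler \cite{Zi} showed that nilsystems control the averages of \eqref{eq:corr}. Bergelson, Host and Kra \cite{BHK} proved that for ergodic $T$ the sequence itself is an $\ell$-step nilsequence plus a \emph{null} sequence, one that tends to zero in density. The null sequence can dominate along sparse sets of times, and Frantzikinakis \cite[Problem 1]{Fr16} asked for a description that is accurate at every $n$. Bri\"et and Green \cite{BG} showed that integral combinations of continuous nilsequences do not suffice for general systems. For nilsystems the following higher order Riemann--Lebesgue lemma was proposed, where $\|\cdot\|_{U^{\ell+1}}$ is the Host--Kra seminorm.

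\begin{conjecture}[Frantzikinakis--Kuca {\cite[Conjecture 4]{FK}}]\label{conj}
On an ergodic nilsystem, the sequence \eqref{eq:corr} tends to zero whenever $\|f_j\|_{U^{\ell+1}}=0$ for some $j$.
\end{conjecture}

This is true for $\ell=1$ \cite{ARS,FK}. Shalom \cite{Sh1} disproved it for $\ell=2$, using a $3$-step nilsystem with transcendental frequencies. He left open whether it holds on $3$-step nilmanifolds for almost every translation, and whether it holds there for algebraic translations. Later, in \cite{Sh2}, he proved a structure theorem on nilsystems in which the role of the null sequence is taken by null \emph{generalized} nilsequences, defined with Riemann-integrable functions. Such functions can store arbitrary data on a sparse orbit \cite[Appendix A]{BG}, so a description in these terms does not tell us which sequences actually occur. Our first result does.

\begin{definition}[Diophantine nilsequence]
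Let $G$ be a connected, simply connected nilpotent Lie group with lattice $\Gamma$. Let $\alpha\in G$ and $F\in C_c(G)$, and let $P$ be a polynomial on $G$ (in exponential coordinates) that is integer-valued on $\Gamma$. We call
\begin{equation}\label{eq:theta}
\Theta(n)=\sum_{\gamma\in\Gamma,\ P(\gamma)=0}F(\alpha^n\gamma)
\end{equation}
a \emph{Diophantine nilsequence}.
\end{definition}

Taking $P=0$ gives ordinary nilsequences. For another example, take $G=\R^2$, $\Gamma=\Z^2$, $\alpha=(1,\frac{1+\sqrt5}{2})$ and $P=(y^2-xy-x^2)^2-1$. If $F$ is a small bump function at the origin, then $\Theta$ is eventually the indicator function of the Fibonacci numbers.

\begin{theorem}[Structure theorem]\label{thm:structure}
The following three families have the same closed linear span in $\ell^\infty(\N)$:
\begin{enumerate}
\item[(a)] the correlation sequences, of all lengths, of ergodic nilsystems;
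\item[(b)] the correlation sequences, of all lengths, of arbitrary nilsystems;
\item[(c)] the Diophantine nilsequences.
\end{enumerate}
\end{theorem}

Thus the decay of correlations on a nilsystem is a question about lattice points on varieties. We now identify the varieties that matter for Conjecture~\ref{conj}. Let $G$ be connected and simply connected. Let $\g=\g_1\supseteq\g_2\supseteq\cdots$ be the lower central series of its Lie algebra, and put $V_j=\g_j/\g_{j+1}$. The graded Lie algebra $\g^{\gr}=\bigoplus_jV_j$ inherits a rational structure from $\Gamma$. Let $G^{\gr}$ be its simply connected group and $\Gamma^{\gr}$ a lattice of rational points. For $\alpha=\exp A$, write $\bar A$ for the image of $A$ in $V_1$.

\begin{definition}[Condition $(D_\ell)$]\label{def:D}
The vector $\bar A$ satisfies $(D_\ell)$ if the following holds. For every non-zero rational functional $\eta$ on $\g^{\gr}$ that vanishes on $V_j$ for $j>\ell+1$, and every compact $K\subseteq G^{\gr}$, only finitely many $\gamma\in\Gamma^{\gr}\cap K\exp(\R_{\geq0}\bar A)$ solve
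\begin{equation}\label{eq:variety}
\eta(\Ad_\gamma X)=0\qquad\text{for all }X\in V_1.
\end{equation}
\end{definition}

\begin{theorem}[Diophantine criterion]\label{thm:criterion}
Let $(G/\Gamma,R_\alpha)$ be ergodic, with $G$ connected and simply connected. The conclusion of Conjecture~\ref{conj} holds for all patterns of length at most $\ell$ if and only if $\bar A$ satisfies $(D_\ell)$. In that case every $\ell$-fold correlation sequence is an $\ell$-step nilsequence plus a sequence that tends to zero.
\end{theorem}

In particular, the answer depends only on the graded Lie algebra and on the direction of $\bar A$. The criterion leads to a sharp threshold.

\begin{theorem}[Algebraic and typical translations]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Consider an ergodic nilsystem, of any step, whose frequencies are algebraic. Then Conjecture~\ref{conj} holds for all patterns of length $\ell\leq2$, and every such correlation sequence is an $\ell$-step nilsequence plus a sequence that tends to zero.
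\item[(ii)] For every $\ell\geq3$ there is an ergodic $(\ell+1)$-step nilsystem with algebraic frequencies on which Conjecture~\ref{conj} fails for the pattern $k_i=i$.
\item[(iii)] On every nilmanifold $G/\Gamma$, almost every ergodic translation satisfies the conclusions of (i). If $G$ is connected, they also hold for $\ell=3$.
\end{enumerate}
\end{theorem}

On a $3$-step nilsystem the conjecture is vacuous for $\ell\geq3$, so (i) and (iii) answer both questions of \cite{Sh1}, and they do so without any bound on the step. Part (ii) shows that algebraic translations stop behaving like typical ones at $\ell=3$.

Here is an informal overview of the proofs. A correlation is an integral over a translate of the diagonal. Up to a bounded element, this translate is the orbit of a conjugate of the diagonal subgroup by a lattice point $\gamma$. The orbit equidistributes unless the conjugate lies in one of finitely many subgroups, and this is a polynomial condition on $\gamma$. For $\ell=2$ the condition forces certain affine forms to be of size $1/n$ at a lattice point near $n\bar A$. The Jacobi identity shows that at least two of these forms are independent, which is just enough for Schmidt's subspace theorem. For $\ell\geq3$ a single form can occur, and Dirichlet's theorem then supplies solutions.

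The passage from correlations to varieties rests on a theorem of Green and Tao \cite{GT} and is close in spirit to \cite{MS,L10,Sh2}. The converse builds on Frantzikinakis' representation of nilsequences by correlations \cite{Fr15}, and on the representation of generalized polynomials by Bergelson and Leibman \cite{BL}. The group $N$ of Section~\ref{sec:criterion} is the normal closure considered in \cite{L10} and \cite[Appendix A]{Sh1}. The role of $\ad_A^2$, and the suggestion that the subspace theorem should apply, come from \cite{Sh1}.

\begin{remark}
We do not settle the almost everywhere question for $\ell\geq4$; see Remark~\ref{rem:open}. We also make no claim about Frantzikinakis' problem for general systems.
\end{remark}

\section{Nilmanifolds and their subnilmanifolds}

\subsection{Standard facts}
Unless stated otherwise, $G$ is connected, simply connected and $s$-step nilpotent, and $G_j=\exp\g_j$. The word \emph{rational} refers to the $\Q$-span of $\log\Gamma$, in which $\log\Gamma$ has bounded denominators. A \emph{rational subgroup} is the exponential $H$ of a rational subalgebra. For such a subgroup, $H\cap\Gamma$ is cocompact in $H$, the set $H\Gamma$ is closed, and $H$ is open in $H\Gamma$. We write $m_H$ for the Haar probability measure on $H\Gamma/\Gamma$. We use the following facts, for which see \cite{L05} and \cite[Chapters 10--12]{HK18}.

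\begin{enumerate}
\item[(F1)] Every nilsystem is isomorphic to an invariant finite union of sets $x_jH\Gamma/\Gamma$, with $H$ rational, in a nilsystem whose group is connected and simply connected.
\item[(F2)] Orbit closures of nilsystems are uniquely ergodic nilsystems. The same holds for flows defined by one-parameter subgroups.
\item[(F3)] $R_\alpha$ is ergodic if and only if $1$ and the coordinates of $\bar A$ in a rational basis are independent over $\Q$. In that case the frequencies lie in the rational span of these numbers, and $\|f\|_{U^{j+1}}=0$ if and only if $\E_jf=0$. Here $\E_jf$ is the average of $f$ over the orbits of $G_{j+1}$.
\end{enumerate}

A change of $f_i$ that is small in $L^1$ changes \eqref{eq:corr} by a uniformly small amount. We may therefore assume in all proofs that the $f_i$ are continuous. Since $\E_j$ preserves continuity, we may also preserve a hypothesis of the form $\E_jf_i=0$.

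\subsection{Polynomial sequences}\label{sec:poly}
Put $\g_0=\g$, and let $\PP$ be the set of maps
\[
g(k)=\exp\Bigl(\sum_{j=0}^sk^jX_j\Bigr),\qquad X_j\in\g_j.
\]
Under pointwise multiplication, $\PP$ is a connected, simply connected nilpotent Lie group. The elements that map $\Z$ into $\Gamma$ form a lattice $\Lambda$. An element lies in $\Lambda$ as soon as it maps $s+1$ consecutive integers into $\Gamma$ (see \cite[Section 6]{GT} and \cite[Chapter 14]{HK18}). We write $\PP_0=\{g\in\PP:g(0)=\mathrm{Id}\}$. This is a rational subgroup, with lattice $\Lambda_0=\Lambda\cap\PP_0$.

\subsection{Equidistribution of subnilmanifolds}
A \emph{horizontal character} of a rational subgroup $L$ is a continuous homomorphism $\xi\colon L\to\R$ with $\xi(L\cap\Gamma)\subseteq\Z$. Its kernel is a rational subgroup.

\begin{lemma}\label{lem:equi}
Let $L\leq G$ be rational, let $\mathcal F\subseteq C(G/\Gamma)$ be compact, and let $\varepsilon>0$. There is a finite set $\Xi(L)$ of non-trivial horizontal characters of $L$ with the following property. Every rational subgroup $H\leq L$ either lies in $\ker\xi$ for some $\xi\in\Xi(L)$, or satisfies
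\begin{equation}\label{eq:close}
\Bigl|\int F\,dm_H-\int F\,dm_L\Bigr|\leq\varepsilon\qquad\text{for all }F\in\mathcal F.
\end{equation}
\end{lemma}

\begin{proof}
Approximate $\mathcal F$ uniformly by finitely many Lipschitz functions. The theorem of Green and Tao \cite[Theorem 2.9]{GT} then gives a finite set $\Xi(L)$ and a constant $C$ as follows. If $h\in L$, $F\in\mathcal F$ and
\[
\Bigl|\frac1Q\sum_{m=1}^QF(h^m\Gamma)-\int F\,dm_L\Bigr|>\varepsilon,
\]
then $\|\xi(h)\|_{\R/\Z}\leq C/Q$ for some $\xi\in\Xi(L)$.

Suppose that \eqref{eq:close} fails, and choose $h\in H$ acting ergodically on $H\Gamma/\Gamma$. Letting $Q\to\infty$, we find $\xi\in\Xi(L)$ with $\xi(h)\in\Z$. The continuous function $e(\xi)$ on $H\Gamma/\Gamma$ is $h$-invariant, hence constant. Since $H$ is connected, $\xi(H)=0$.
\end{proof}

\section{The structure theorem}

The family (a) of Theorem~\ref{thm:structure} is contained in (b). The theorem therefore follows from Propositions~\ref{prop:forward} and~\ref{prop:converse}.

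\subsection{From correlations to varieties}

\begin{proposition}\label{prop:forward}
Every correlation sequence of a nilsystem is a uniform limit of linear combinations of Diophantine nilsequences.
\end{proposition}

\begin{proof}
The sequence \eqref{eq:corr} is the integral of $f_0\otimes\dots\otimes f_\ell$ over the translate of the diagonal by $(\alpha^{k_0},\dots,\alpha^{k_\ell})^n$. Apply (F1), split the diagonal into its components, and conjugate by the points $x_j$. After renaming the ambient group, it suffices to treat
\[
a(n)=\int F(g^ny)\,dm_H(y),
\]
where $g\in G$, $H\leq G$ is rational and $F\in C(G/\Gamma)$.

Choose $\rho\in C_c(G)$ with $\rho\geq0$ and $\sum_{\gamma\in\Gamma}\rho(x\gamma)=1$ for all $x$. For every $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:conj}
a(n)=\int F(g^n\gamma y)\,dm_{\gamma^{-1}H\gamma}(y).
\end{equation}
Fix $\varepsilon>0$ and let $\mathcal F=\{F(x\,\cdot):x\in\supp\rho\}$. Consider the smallest family of rational subgroups that contains $G$ and, together with each member $L$, contains $\ker\xi$ for all $\xi\in\Xi(L)$. The dimension drops at each step, so this family is finite. List it as $L_1,\dots,L_r=G$ in order of non-decreasing dimension, and put
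\[
U_j=\{\gamma\in\Gamma:\gamma^{-1}H\gamma\leq L_j\},\qquad U_j'=U_j\setminus\bigcup_{i<j}U_i.
\]
The sets $U_j'$ partition $\Gamma$. If $\gamma\in U_j'$, then $\gamma^{-1}H\gamma$ lies in no $\ker\xi$ with $\xi\in\Xi(L_j)$. Hence \eqref{eq:close} holds for the pair $\gamma^{-1}H\gamma\leq L_j$.

Set $F_j(x)=\rho(x)\int F(xy)\,dm_{L_j}(y)$, which lies in $C_c(G)$. Multiplying \eqref{eq:conj} by $\rho(g^n\gamma)$ and summing over $\gamma$ gives
\[
\Bigl|a(n)-\sum_{j=1}^r\sum_{\gamma\in U'_j}F_j(g^n\gamma)\Bigr|\leq\varepsilon\qquad\text{for all }n.
\]
Each $U_j$ is defined by polynomial equations with rational coefficients. Taking sums of squares and products, and clearing denominators, we see that each union $U_1\cup\dots\cup U_j$ is the zero set in $\Gamma$ of one integer-valued polynomial. The indicator of $U_j'$ is the difference of the indicators of two such unions, so each inner sum is a difference of Diophantine nilsequences.
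\end{proof}

\subsection{From varieties to correlations}
Let $\mathcal C$ be the closed linear span of the correlation sequences of ergodic nilsystems. We write $\Av_m$ for $\lim_{Q\to\infty}\frac1Q\sum_{m=1}^Q$.

\begin{lemma}\label{lem:ridge}
Let $W\in C_c(G^r)$, and let $p_1,\dots,p_r$ be real polynomials on $G$. Then
\begin{equation}\label{eq:B}
B(n)=\Av_m\sum_{\gamma_1,\dots,\gamma_r\in\Gamma}W(\alpha^{n+m}\gamma_1,\dots,\alpha^{n+rm}\gamma_r)\,e\Bigl(\sum_{k=1}^rp_k(\gamma_k)\Bigr)
\end{equation}
exists for every $n$, and $B\in\mathcal C$.
\end{lemma}

\begin{proof}
The number of non-zero terms in the sum is bounded in terms of $\supp W$ alone. Also, $W$ is a uniform limit of finite sums of tensor products supported in a fixed compact set. So we may assume that $W=\rho_1\otimes\dots\otimes\rho_r$. Then
\[
B(n)=\Av_m\prod_{k=1}^r\psi_k(n+km),\qquad\psi_k(n)=\sum_{\gamma\in\Gamma}\rho_k(\alpha^n\gamma)\,e(p_k(\gamma)).
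\]

We first realize the $\psi_k$ on a nilmanifold. Let $M$ be a finite-dimensional rational space of polynomials on $G$ that contains the $p_k$ and is invariant under left translations. The polynomials of bounded weighted degree will do. Those that are integer-valued on $\Gamma$ form a lattice $M_\Z$ in $M$. The group $G$ acts unipotently on $M$, so $G'=G\times M$ with the law
\begin{equation}\label{eq:law}
(x,p)(y,p')=\bigl(xy,\ p(y\,\cdot)+p'\bigr)
\end{equation}
is a connected nilpotent Lie group, with lattice $\Gamma'=\Gamma\times M_\Z$. The function
\[
F_k(x,p)=\sum_{\gamma\in\Gamma}\rho_k(x\gamma)\,e(p(\gamma))
\]
is continuous and right $\Gamma'$-invariant. With $g=(\alpha,0)$ and $z_k=(\mathrm{Id},p_k)\Gamma'$ we have $\psi_k(n)=F_k(g^nz_k)$.

Put $q=r!$. Let $T$ be the translation by $(g^{1/q},g^{2/q},\dots,g^{r/q},1)$ on $(G'/\Gamma')^r\times\Z/q\Z$. By (F2), the orbit closure of $(z_1,\dots,z_r,0)$ is a uniquely ergodic nilsystem. Let $f_0$ be $q$ times the indicator that the last coordinate is $0$, and let $f_k$ be $F_k$ applied to the $k$-th coordinate. Unique ergodicity gives
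\[
\int f_0\prod_{k=1}^rf_k\circ T^{(q/k)n}=\Av_{m}\,q\mathbf 1_{q\mid m}\prod_{k=1}^rF_k(g^{n+km/q}z_k)=B(n).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:converse}
Every Diophantine nilsequence belongs to $\mathcal C$.
\end{proposition}

\begin{proof}
Let $\Theta$ be as in \eqref{eq:theta}. We choose the data in \eqref{eq:B} so that the phase is the derivative of $P^2$ along a curve through the relevant lattice point.

\emph{Step 1: adding a clock.} Take $\phi\in C_c(-1,1)$ with $\phi(0)=1$. Replace $G,\Gamma,\alpha,F$ by $G\times\R$, $\Gamma\times\Z$, $(\alpha,-1)$, $F\otimes\phi$. This does not change $\Theta$. The new coordinate is a homomorphism $u\colon G\to\R$ with $u(\Gamma)=\Z$ and $u(\alpha)=-1$.

\emph{Step 2: the weight.} Choose $r>s$ so large that, for every $g\in\PP$, the polynomials $P(g(k))^2$ and $u(g(k))P(g(k))^2$ have degree less than $r$ in $k$. Evaluation at $1,\dots,r$ identifies $\PP$ with a rational subgroup of $G^r$, and $\PP\cap\Gamma^r=\Lambda$.

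Choose $\rho\in C_c(\PP_0)$ with $\sum_{\delta\in\Lambda_0}\rho(g\delta)=1$ on $\PP_0$. For $g\in\PP$ put $W(g)=F(g(0))\,\rho(g(0)^{-1}g)$. Then
\begin{equation}\label{eq:weight}
\sum_{\delta\in\Lambda_0}W(g\delta)=F(g(0)).
\end{equation}
Since $\PP$ is open and closed in the closed set $\PP\Gamma^r$, we can extend $W$ to a function in $C_c(G^r)$ that vanishes on $\PP\Gamma^r\setminus\PP$. The curve $k\mapsto\alpha^{n+km}$ lies in $\PP$. Hence only tuples $(\gamma_1,\dots,\gamma_r)=(\gamma(1),\dots,\gamma(r))$ with $\gamma\in\Lambda$ contribute to \eqref{eq:B}.

\emph{Step 3: the phase.} Choose integers $c_1,\dots,c_r$ and $c\neq0$ such that $\sum_kc_kh(k)=c\,h'(0)$ for every polynomial $h$ of degree less than $r$. For $\beta=(\beta_1,\beta_2)\in[0,1]^2$ put
\[
p_k=c_k(\beta_1+\beta_2u)P^2.
\]
Given $\gamma\in\Lambda$, write $h(k)=P(\gamma(k))^2$ and $u(\gamma(k))=u_0+u_1k$. The phase in \eqref{eq:B} is then $\beta_1w_1+\beta_2w_2$, where
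\[
w_1=c\,h'(0),\qquad w_2=u_0w_1+c\,u_1h(0).
\]
Both $w_1$ and $w_2$ are integers.

\emph{Step 4: averaging.} Fix $n$, and group the terms of \eqref{eq:B} according to $\gamma_0=\gamma(0)$. Only the finitely many $\gamma_0$ with $\alpha^n\gamma_0\in\supp F$ occur.

If $P(\gamma_0)=0$, then $h(0)=h'(0)=0$ and the phase vanishes. By \eqref{eq:weight}, these terms add up to $F(\alpha^n\gamma_0)$ for every $m$.

If $P(\gamma_0)\neq0$, then $u_0$ and $h(0)\neq0$ are fixed, so $(w_1,w_2)$ determines $u_1$. Since $W$ has compact support, every contributing term has $u_1=m+O(1)$, and each $m$ has $O(1)$ contributing terms. Thus each frequency $(w_1,w_2)$ occurs $O(1)$ times over all $m$. By Parseval's identity, the average of these terms over $m\leq Q$ has norm $O(Q^{-1/2})$ in $L^2(d\beta)$.

The limit $B(n)$ exists for every $\beta$, so $B(n)=\Theta(n)$ for almost every $\beta$. There are countably many $n$, so a single $\beta$ works for all of them. Lemma~\ref{lem:ridge} completes the proof.
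\end{proof}

\section{The Diophantine criterion}\label{sec:criterion}

\subsection{Leading coefficients}
Define $\sigma\colon\PP_0\to G^{\gr}$ by
\[
\sigma\Bigl(k\mapsto\exp\sum_{j\geq1}k^jX_j\Bigr)=\exp\sum_{j\geq1}(X_j+\g_{j+1}).
\]
This is a surjective rational homomorphism. Condition $(D_\ell)$ does not depend on the choice of $\Gamma^{\gr}$. Indeed, any two choices are commensurable. The points of a larger lattice have the form $\delta\gamma$ with $\delta$ in a finite set, and $\delta$ can be absorbed into $\eta$ and $K$. We therefore take $\Gamma^{\gr}=\sigma(\Lambda_0)$.

Let $g\in\PP_0$ and $X\in\g$. Expanding the exponential series gives
\begin{equation}\label{eq:Ad}
\Ad_{g(k)}X=\sum_{j\geq0}k^jY_j,\quad Y_j\in\g_{j+1},\qquad\text{and}\qquad\sum_{j\geq0}(Y_j+\g_{j+2})=\Ad_{\sigma(g)}(X+\g_2).
\end{equation}
We write $g_\alpha\in\PP_0$ for the curve $k\mapsto\alpha^k$, so that $\sigma(g_\alpha^n)=\exp(n\bar A)$.

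\subsection{The normal closure of the diagonal}
Fix a pattern $k_0,\dots,k_\ell$. We let $g\in\PP_0$ act on $(G/\Gamma)^{\ell+1}$ through the element $(g(k_0),\dots,g(k_\ell))$ of $G^{\ell+1}$. Define
\[
\n=\Bigl\{\Bigl(\sum_{j\geq0}k_i^jY_j\Bigr)_{i=0}^{\ell}:Y_j\in\g_{j+1}\Bigr\}\subseteq\g^{\ell+1},
\]
where $0^0=1$. Let $\pi\colon\n\to V_1\oplus\dots\oplus V_{\ell+1}$ send the displayed element to $\sum_{j\leq\ell}(Y_j+\g_{j+2})$.

\begin{lemma}\label{lem:N}
The space $\n$ is a rational subalgebra. It contains $(\g_{\ell+1})^{\ell+1}$ and is normalized by $\PP_0$. The map $\pi$ is well defined and onto, and $\ker\pi=[\n,\n]$.
\end{lemma}

\begin{proof}
Every function on the pattern is interpolated by a unique polynomial of degree at most $\ell$. This gives $(\g_{\ell+1})^{\ell+1}\subseteq\n$. It also lets us remove the terms with $j>\ell$, at the cost of changing the other $Y_j$ by elements of $\g_{\ell+2}$. The representation is then unique, so $\pi$ is well defined and onto.

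The identity $[k^aY,k^bY']=k^{a+b}[Y,Y']$ shows that $[\n,\n]\subseteq\ker\pi$ and that $\PP_0$ normalizes $\n$. Conversely, $\ker\pi$ is spanned by the elements $k^j[X,Y]=[X,k^jY]$ with $X\in\g$ and $Y\in\g_{j+1}$.
\end{proof}

Let $N=\exp\n$, and let $\Delta$ be the diagonal subgroup of $G^{\ell+1}$. For $\gamma\in\Lambda_0$ put $H_\gamma=\gamma\Delta\gamma^{-1}$. By \eqref{eq:Ad}, $H_\gamma\leq N$. By Lemma~\ref{lem:N}, every horizontal character of $N$ has the form $\eta\circ\pi\circ\log$, with $\eta$ a rational functional as in Definition~\ref{def:D}. Using \eqref{eq:Ad} again,
\begin{equation}\label{eq:iff}
\eta\circ\pi\circ\log\ \text{vanishes on }H_\gamma\quad\iff\quad\sigma(\gamma)\text{ solves \eqref{eq:variety}}.
\end{equation}
Finally, put $F=f_0\otimes\dots\otimes f_\ell$. If $g_\alpha^n=\epsilon\gamma$ with $\epsilon\in\PP_0$ and $\gamma\in\Lambda_0$, then
\begin{equation}\label{eq:an}
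a(n)=\int F(\epsilon y)\,dm_{H_\gamma}(y).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Condition $(D_\ell)$ implies $(D_j)$ for $j\leq\ell$. Together with (F3), the next two propositions therefore prove the theorem. The first one does not assume ergodicity.

\begin{proposition}\label{prop:suff}
Suppose that $\bar A\neq0$ satisfies $(D_\ell)$. Then every $\ell$-fold correlation sequence of $(G/\Gamma,R_\alpha)$ has the form $\psi(n)+o(1)$, where $\psi$ is an $\ell$-step nilsequence. If $\E_\ell f_j=0$ for some $j$, then $\psi=0$.
\end{proposition}

\begin{proof}
A nilsequence satisfies $\sup|\psi|=\limsup|\psi|$, so sequences of the stated form are closed under uniform limits. We may thus assume that the $f_i$ are continuous.

Write $g_\alpha^n=\epsilon_n\gamma_n$, with $\gamma_n\in\Lambda_0$ and $\epsilon_n$ in a fixed compact subset of $\PP_0$. The points $\sigma(\gamma_n)$ lie in a set $K\exp(\R_{\geq0}\bar A)$, and they tend to infinity. By $(D_\ell)$ and \eqref{eq:iff}, each non-trivial horizontal character of $N$ vanishes on $H_{\gamma_n}$ for only finitely many $n$. Lemma~\ref{lem:equi} with $L=N$, together with \eqref{eq:an}, now gives
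\[
a(n)=F_N(\epsilon_n)+o(1),\qquad\text{where}\quad F_N(g)=\int F(gy)\,dm_N(y).
\]

The function $F_N$ is continuous on $\PP_0$. It is right $\Lambda_0$-invariant, since $\Lambda_0$ normalizes $N$ and therefore preserves $m_N$. It is also invariant under the $(\ell+1)$-st term of the lower central series of $\PP_0$, because that term acts through $(G_{\ell+1})^{\ell+1}\leq N$. Hence $\psi(n)=F_N(\epsilon_n)=F_N(g_\alpha^n)$ is an $\ell$-step nilsequence.

Every translate of $m_N$ is invariant under the normal subgroup $(G_{\ell+1})^{\ell+1}$. So $F_N$ does not change when $f_j$ is replaced by $\E_\ell f_j$.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $(D_\ell)$ fails. Then there is $1\leq j\leq\ell$ with the following property. For every pattern of length $j$ there are continuous $f_0,\dots,f_j$, one of which satisfies $\E_jf_i=0$, such that $a(n)$ does not tend to zero.
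\end{proposition}

\begin{proof}
Let $\eta$ witness the failure, and let $j$ be maximal such that $\eta$ is non-zero on $V_{j+1}$. If $j=0$, then \eqref{eq:variety} has no solutions, so $j\geq1$. Fix a pattern of length $j$, and define $N$ and $\pi$ for this pattern.

After enlarging $K$, there are infinitely many $n\in\N$ for which \eqref{eq:variety} has a solution in $\Gamma^{\gr}\cap K\exp(n\bar A)$. The kernel of $\sigma$ is rational, so $\Lambda_0$ meets it in a cocompact subgroup. We can therefore lift these solutions to $\gamma_n\in\Lambda_0$ in such a way that $\epsilon_n=g_\alpha^n\gamma_n^{-1}$ stays bounded.

Let $L\leq N$ be the kernel of $\eta\circ\pi\circ\log$. It is a rational subgroup, and it contains every $H_{\gamma_n}$ by \eqref{eq:iff}. It does not contain $Z=(G_{j+1})^{j+1}$, because $\eta$ is non-zero on $V_{j+1}$. Pass to a subsequence along which $\epsilon_n\to\epsilon$ and the measures $\epsilon_nm_{H_{\gamma_n}}$ converge to some $\nu$. Then $\nu$ is supported on $\epsilon L\Gamma^{j+1}/\Gamma^{j+1}$.

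Suppose that the conclusion fails for this pattern. By \eqref{eq:an}, replacing the functions one at a time, we get
\[
\int f_0\otimes\dots\otimes f_j\,d\nu=\int\E_jf_0\otimes\dots\otimes\E_jf_j\,d\nu
\]
for all continuous $f_i$. So $\nu$ is $Z$-invariant, and its support contains a $Z$-orbit. Since $Z$ is normal, this gives $yZ\subseteq L\Gamma^{j+1}$ for some $y\in L$. Since $Z$ is connected, $Z\leq L$, which is a contradiction.
\end{proof}

\section{Algebraic and typical rotations}

In this section we work in $\g^{\gr}$. We write $A$ for $\bar A$ and $d=\dim V_1$, and we identify the image of $\Gamma^{\gr}$ in $V_1$ with $\Z^d$. We call $A$ \emph{totally irrational} if it lies in no proper rational subspace of $V_1$.

\subsection{The two leading terms}

\begin{lemma}\label{lem:leading}
Suppose that $A$ is totally irrational and that $(D_\ell)$ fails. Then there are $2\leq j\leq\ell$ and rational functionals $\theta\in V_{j+1}^*\setminus\{0\}$ and $b\in V_j^*$ with the following property. For infinitely many $n\in\N$ there is $v\in\Z^d$ such that $E=v-nA=O(1)$ and, for all $X\in V_1$,
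\begin{align}
\theta(\ad_A^jX)&=0,\label{eq:top}\\
\theta([E,\ad_A^{j-1}X])+b(\ad_A^{j-1}X)&=O(|X|/n).\label{eq:next}
\end{align}
\end{lemma}

\begin{proof}
As in the proof of Proposition~\ref{prop:nec}, let $j\geq1$ be maximal such that $\theta=\eta|_{V_{j+1}}$ is non-zero, and put $b=\eta|_{V_j}$. For infinitely many $n$ there is a solution $\gamma=\exp(\tilde E)\exp(nA)$ of \eqref{eq:variety} with $\tilde E=O(1)$. Let $v$ and $E$ be the images of $\gamma$ and $\tilde E$ in $V_1$. The equation reads
\[
\sum_{i=0}^j\frac{n^i}{i!}\,\eta\bigl(e^{\ad\tilde E}\ad_A^iX\bigr)=0.
\]
All the coefficients are bounded. The coefficient of $n^j/j!$ is the left side of \eqref{eq:top}, which does not depend on $n$ and must therefore vanish. The coefficient of $n^{j-1}/(j-1)!$ is the left side of \eqref{eq:next}, and so it is $O(|X|/n)$.

If $j=1$, then $A$ lies in the rational subspace $\{B:\theta([B,V_1])=0\}$. This subspace is then all of $V_1$, so $\theta=0$, a contradiction.
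\end{proof}

We will also use the following fact.

\begin{lemma}\label{lem:span}
The elements $[B,[B,X]]$, with $B,X\in V_1$, span $V_3$.
\end{lemma}

\begin{proof}
If $\theta\in V_3^*$ annihilates them, then the trilinear form $\theta([E,[B,X]])$ is alternating. By the Jacobi identity, three times this form is zero. Hence $\theta=0$.
\end{proof}

\subsection{Algebraic rotations}
The key point is that \eqref{eq:next} always contains two independent conditions when $j=2$.

\begin{lemma}[Rank lemma]\label{lem:rank}
Let $A$ be totally irrational with algebraic coordinates. Let $\theta\in V_3^*$ be rational and non-zero, and suppose that $\theta([A,[A,X]])=0$ for all $X\in V_1$. Then the bilinear form $\omega_A(E,X)=\theta([E,[A,X]])$ on $V_1$ has rank at least $2$.
\end{lemma}

\begin{proof}
The Galois conjugates of $A$ span a subspace of $V_1\otimes\mathbb C$ that is defined over $\Q$ and contains $A$. So they contain a basis $B_1,\dots,B_d$. Each form $\omega_{B_k}$ has the same rank as $\omega_A$, and $\omega_{B_k}(B_k,\cdot)=0$.

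Put $\tau_{ijk}=\theta([B_i,[B_j,B_k]])$. Then
\[
\tau_{ijk}=-\tau_{ikj},\qquad\tau_{iik}=0,\qquad\tau_{ijk}+\tau_{jki}+\tau_{kij}=0.
\]
Since $\theta\neq0$, some $\tau_{ijk}$ is non-zero. The third relation shows that at least two of its three cyclic permutations are non-zero. After a cyclic relabelling, $\tau_{ijk}\neq0$ and $\tau_{jki}\neq0$. Now
\[
\omega_{B_k}(B_i,B_i)=-\tau_{iik}=0,\qquad\omega_{B_k}(B_i,B_j)=-\tau_{ijk},\qquad\omega_{B_k}(B_j,B_i)=\tau_{jki}.
\]
The corresponding $2\times2$ minor of $\omega_{B_k}$ equals $\tau_{ijk}\tau_{jki}$, which is non-zero.
\end{proof}

We recall Schmidt's subspace theorem \cite[Chapter VI]{Sc}. Let $\lambda_0,\dots,\lambda_d$ be linearly independent linear forms in $d+1$ variables with real algebraic coefficients, and let $\delta>0$. Then the solutions $x\in\Z^{d+1}\setminus\{0\}$ of $\prod_i|\lambda_i(x)|<|x|^{-\delta}$ lie in finitely many proper rational subspaces.

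\begin{proposition}\label{prop:D2}
Let $A=(A_1,\dots,A_d)$ be totally irrational. Suppose that the $A_i$ are algebraic, or that the products $A_iA_k$ with $i\leq k$ are independent over $\Q$. Then $A$ satisfies $(D_2)$.
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:leading}, in which necessarily $j=2$. For rational $X$, the left side of \eqref{eq:top} is a rational quadratic form in $A$. If the products are independent, these forms vanish identically. Lemma~\ref{lem:span} then gives $\theta=0$, a contradiction.

Now let $A$ be algebraic. By Lemma~\ref{lem:rank}, there are rational $X_1,X_2$ for which the linear forms $\omega_A(\cdot,X_1)$ and $\omega_A(\cdot,X_2)$ are independent. Both vanish at $A$. Complete them, by forms $\lambda_3,\dots,\lambda_{d-1}$ with real algebraic coefficients, to a basis of the forms on $V_1$ that vanish at $A$. For $(x_0,v)\in\R\times V_1$ put
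\[
\lambda_0=x_0,\qquad\lambda_i=\omega_A(v,X_i)+x_0\,b([A,X_i])\quad(i=1,2),\qquad\lambda_d=v_1.
\]
Since $A_1\neq0$, the forms $\lambda_0,\dots,\lambda_d$ are linearly independent.

Evaluate them at the points $(1,v)$ given by Lemma~\ref{lem:leading}. As $\omega_A(v,\cdot)=\omega_A(E,\cdot)$, the estimate \eqref{eq:next} gives $\lambda_1,\lambda_2=O(1/n)$. Also $\lambda_0=1$, the forms $\lambda_3,\dots,\lambda_{d-1}$ are $O(1)$, and $\lambda_d=O(n)$. The product is $O(1/n)$, while $|(1,v)|\asymp n$.

By the subspace theorem, infinitely many of these points satisfy one relation $c_0+c\cdot v=0$, with $(c_0,c)\neq0$ rational. Dividing by $n$ and letting $n\to\infty$ gives $c\cdot A=0$. Total irrationality gives $c=0$, and then $c_0=0$. This is a contradiction.
\end{proof}

\subsection{Typical rotations}

\begin{proposition}\label{prop:D3}
Almost every $A\in V_1$ satisfies $(D_3)$.
\end{proposition}

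\begin{proof}
We may assume that the coordinates of $A$ are algebraically independent. Suppose that $(D_3)$ fails, and apply Lemma~\ref{lem:leading}. The identity \eqref{eq:top} then holds with every $B\in V_1$ in place of $A$. Lemma~\ref{lem:span} excludes $j=2$, so $j=3$. Put
\[
\omega_B(E,X)=\theta([E,[B,[B,X]]]).
\]

We claim that $\omega_B$ is alternating. Let $Y=[B,E]$. By the Jacobi identity $[B,[E,Y]]=[E,[B,Y]]$. So the coefficient of $t$ in
\[
0=\theta(\ad_{B+tE}^3E)=\theta(\ad_{B+tE}^2Y)
\]
equals $2\omega_B(E,E)$, which proves the claim. By Lemma~\ref{lem:span} and $[V_1,V_3]=V_4$, the rational polynomial map $B\mapsto\omega_B$ is not identically zero. Hence $\omega_A\neq0$. Being alternating, $\omega_A$ has rank at least $2$.

Now fix such a $\theta$, a rational $b$, an integer $C$, and a closed ball $\mathcal B\subseteq V_1$ with rational centre and radius on which $\omega_B$ is never zero. There are countably many such choices. Let $S_n$ be the set of $B\in\mathcal B$ for which some $v\in\Z^d$ satisfies
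\[
|E|\leq C,\qquad\bigl|\omega_B(E,\cdot)+b(\ad_B^2\,\cdot)\bigr|\leq C/n,\qquad\text{where }E=v-nB.
\]
By \eqref{eq:next}, it suffices to show that almost every $B$ lies in only finitely many $S_n$.

Fix $v$. Replacing $B$ by $v/n$ in $\omega_B$ and in $\ad_B$ changes the expression above by $O(1/n)$. For large $n$, the two largest singular values of $\omega_{v/n}$ are bounded below. So $E$ is confined to a set of measure $O(n^{-2})$, and $B$ to a set of measure $O(n^{-2-d})$. There are $O(n^d)$ choices of $v$, so $S_n$ has measure $O(n^{-2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{remark}\label{rem:open}
The same argument gives $(D_\ell)$ for almost every $A$ provided that the elements $\ad_B^jX$, with $B,X\in V_1$, span $V_{j+1}$ for $4\leq j\leq\ell$. What remains open is the case of Lie algebras with a quotient satisfying an Engel-type identity $\theta(\ad_B^jX)\equiv0$ with $j\geq4$.
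\end{remark}

\section{Constructing the counterexample}

For homogeneous varieties there is an exact form of Proposition~\ref{prop:converse}, in which the functions also have zero seminorm.

\begin{theorem}[Singular loci as correlation sequences]\label{thm:singular}
Let $\ell\geq2$. Let $P\in\Z[x_1,\dots,x_d]$ be homogeneous of degree $\ell+1$, with linearly independent partial derivatives. Let $A\in\R^d$ and $\beta\in\R$ be such that $1,A_1,\dots,A_d,\beta A_1,\dots,\beta A_d$ are independent over $\Q$.

Then there is an ergodic $(\ell+1)$-step nilsystem, whose frequencies lie in the rational span of these numbers, with the following property. For every $y\in\R^d$ there are continuous functions $f_0,\dots,f_\ell$ with $\|f_i\|_{U^{\ell+1}}=0$ for all $i$, and a non-negative $\Phi\in C_c(\R^d)$ with $\Phi(y)>0$, such that the correlation sequence for the pattern $k_i=i$ is
\begin{equation}\label{eq:exact}
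a(n)=\sum_{v\in\Z^d,\ \nabla P(v)=0}\Phi(nA+v).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The nilsystem.} Let $M$ be the span of all derivatives of $P$ of positive order. Let $M_\Z\subseteq M$ be the lattice of polynomials with integer coefficients. As in \eqref{eq:law}, let $G=\R^d\times M$ with
\[
(x,p)(x',p')=\bigl(x+x',\ p(\cdot+x')+p'\bigr),\qquad\Gamma=\Z^d\times M_\Z.
\]
For $j\geq2$, the group $G_j$ is spanned by the derivatives of $P$ of order at least $j$. So $G$ is $(\ell+1)$-step nilpotent, and $G_{\ell+1}$ consists of the constants. Put
\[
\alpha=\bigl(A,\ \beta P-\beta P(\cdot+A)\bigr).
\]
The image of $\alpha$ in $V_1=\R^d\oplus\operatorname{span}(\partial_1P,\dots,\partial_dP)$ has coordinates $(A,-\beta A)$. By (F3), $R_\alpha$ is ergodic and its frequencies are as claimed.

We change coordinates from $(x,p)$ to $(x,\tilde p)$, where $\tilde p=p+\beta P(\cdot+x)\in\beta P+M$. Left multiplication by $\alpha$ becomes $(x,\tilde p)\mapsto(x+A,\tilde p)$. Right multiplication by $(w,q)\in\Gamma$ becomes $(x,\tilde p)\mapsto(x+w,\tilde p(\cdot+w)+q)$. The Haar measure is the product of Lebesgue measure on $[0,1)^d$ and the uniform measure on $(\beta P+M)/M_\Z$.

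\emph{The functions.} Let $\phi\geq0$ be a non-zero continuous function supported in $(-\frac14,\frac14)^d$. Put $c_i=(-1)^{\ell-i}\binom{\ell}{i}$ and
\[
f_i(x,\tilde p)=\sum_{v\in\Z^d}\phi(x+v-iy)\,e(c_i\tilde p(v)).
\]
These functions are continuous and right $\Gamma$-invariant. Adding a constant $\kappa$ to $\tilde p$ multiplies $f_i$ by $e(c_i\kappa)$. Hence $\E_\ell f_i=0$, and $\|f_i\|_{U^{\ell+1}}=0$ by (F3).

\emph{The correlation.} We have
\[
a(n)=\int_{[0,1)^d}\sum_{v_0,\dots,v_\ell\in\Z^d}\ \prod_{i=0}^\ell\phi(x+inA+v_i-iy)\int e\Bigl(\sum_{i=0}^\ell c_i\tilde p(v_i)\Bigr)\,d\tilde p\,dx.
\]
If the product is non-zero, then each $v_{i+1}-2v_i+v_{i-1}$ is an integer vector of sup norm less than $1$. So $v_i=v_0+iv$ for some $v\in\Z^d$.

Write $\tilde p=\beta P+q$ with $q\in M$. Since $\deg q\leq\ell$, we have $\sum_ic_iq(v_0+iv)=\ell!\,q_\ell(v)$, where $q_\ell$ is the homogeneous part of degree $\ell$. As $q$ varies, $q_\ell$ ranges over the span of the $\partial_kP$. The inner integral therefore vanishes unless $\nabla P(v)=0$.

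If $\nabla P(v)=0$, then $P(v)=0$ by Euler's identity. In the polynomial $i\mapsto P(v_0+iv)$, the coefficients of $i^{\ell+1}$ and $i^\ell$ are $P(v)$ and $\nabla P(v)\cdot v_0$, and both vanish. Hence $\sum_ic_iP(v_0+iv)=0$, and the inner integral equals $1$. Summing over $v_0$ gives \eqref{eq:exact}, with
\[
\Phi(z)=\int_{\R^d}\prod_{i=0}^\ell\phi\bigl(x+i(z-y)\bigr)\,dx.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:conic}
For every $\ell\geq3$, Conjecture~\ref{conj} fails for the pattern $k_i=i$ on an ergodic $(\ell+1)$-step nilsystem whose frequencies lie in $\Q(\sqrt[3]2,\sqrt2,\sqrt3)$.
\end{corollary}

\begin{proof}
Put $\zeta=\sqrt[3]2$ and take
\[
P=x_1^{\ell-3}(x_1x_3-x_2^2)^2,\qquad A=\sqrt2\,(1,\zeta,\zeta^2),\qquad\beta=\sqrt3.
\]
The field $\Q(\zeta,\sqrt2,\sqrt3)$ has degree $12$, so the numbers $1,A_k,\beta A_k$ are independent over $\Q$. A linear relation among the partial derivatives would make $P$ invariant under translation along a line. Its irreducible factor $x_1x_3-x_2^2$ would then be invariant too, which is impossible for a non-degenerate quadratic form. So Theorem~\ref{thm:singular} applies.

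By Dirichlet's theorem, there are infinitely many integers $p,q$ with $q>0$ and $|q\zeta-p|<1/q$. For these put
\[
v=-(q^2,pq,p^2),\qquad n=\lfloor q^2/\sqrt2\rfloor.
\]
Then $v_1v_3-v_2^2=0$, so $\nabla P(v)=0$. Moreover $pq=q^2\zeta+O(1)$ and $p^2=q^2\zeta^2+O(1)$, so $nA+v$ is bounded. Let $y$ be a limit point of these vectors. Then \eqref{eq:exact} gives $\limsup a(n)\geq\Phi(y)>0$.
\end{proof}

\begin{remark}
Let $R_1,\dots,R_k$ be integral quadratic forms and $P=\sum_iR_i^2$. The real solutions of $\nabla P=0$ are exactly the common zeros of the $R_i$. So already for $\ell=3$, the decay of \eqref{eq:exact} encodes the approximation of a real point by rational points on an intersection of quadrics. For a single quadric this is the subject of \cite{FKMS}.
\end{remark}

\section{Combining everything together}

We now prove Theorem~\ref{thm:main}. Part (ii) is Corollary~\ref{cor:conic}. For connected $G$, part (iii) follows from Proposition~\ref{prop:D3} and Theorem~\ref{thm:criterion}, after passing to the universal cover. The remaining statements allow disconnected groups, and we reduce them to the connected case by suspension.

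Let $(X,\mu,T)$ be an ergodic nilsystem. By (F1), $T$ is the restriction to $X$ of the time-one map of a flow $S_t$, defined by a one-parameter subgroup on a larger nilmanifold. The set
\[
\hat X=\{(t\bmod1,\ S_tx):0\leq t<1,\ x\in X\}
\]
is an orbit closure of the product of $S_t$ with the unit speed flow on $\R/\Z$. By (F2), $\hat X=G/\Gamma$ with $G$ connected and simply connected, and the flow on $\hat X$ is a uniquely ergodic flow $\exp(tA)$. In particular, the Haar measure is $dt\,d\mu$, and $\bar A$ is totally irrational.

Identify $X$ with the fibre $t=0$. If $\xi$ is a horizontal character of $G$, then $e(\xi)$ restricts to an eigenfunction of $T$. Hence the coordinates of $\bar A$ are frequencies of $T$.

For $f\in L^\infty(\mu)$ define $\hat f(t\bmod1,S_tx)=f(x)$, where $0\leq t<1$. The functions $\hat f_i$ have the same correlation sequence under $\alpha=\exp A$ as the $f_i$ have under $T$.

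Suppose that $\|f\|_{U^{\ell+1}}=0$. For each $t$, the map sending $x$ to the image of $(t\bmod1,S_tx)$ in $G/G_{\ell+1}\Gamma$ is a factor map onto an $\ell$-step nilsystem, by (F2). The function $f$ is orthogonal to every such factor \cite{HK05}. Integrating over $t$ shows that $\E_\ell\hat f=0$. By Proposition~\ref{prop:suff}, the conclusions of (i) therefore hold for $X$ as soon as $\bar A$ satisfies $(D_2)$.

If the frequencies of $T$ are algebraic, then so is $\bar A$, and Proposition~\ref{prop:D2} gives $(D_2)$. This proves (i).

Finally, consider the ergodic translations by elements of one connected component of an arbitrary nilpotent Lie group acting on $X$. Their Kronecker factors are rotations on one fixed compact abelian Lie group \cite[Chapter 11]{HK18}. So for almost every such translation, the frequencies lie in the rational span of $1$ and finitely many algebraically independent numbers. The coordinates of $\bar A$ are rationally independent elements of this span, so their pairwise products are rationally independent. Proposition~\ref{prop:D2} again gives $(D_2)$. This completes the proof of (iii). \qed

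\end{document}
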